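# A short proof of Kornev's theorem on the free Malcev algebra of rank three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kornev found a basis of the Jacobian ideal of the free Malcev algebra on three generators over a field of characteristic zero, and proved that this algebra is special. We prove both statements by one induction on the degree, in which all identities of lower degree are read off from the octonions. The proof uses no results on free alternative algebras and works over every field of characteristic different from 2 and 3.

## 1. Introduction

Let $F$ be a field with $\operatorname{char}F\ne2,3$. Products are left-normed, so that $abc=(ab)c$, and $ab^m$ means $ab\cdots b$. Operators act on the right. Put $J(a,b,c)=abc+bca+cab$. A *Malcev algebra* is an anticommutative algebra satisfying
$$J(a,b,ac)=J(a,b,c)a. \tag{1}$$
It is *special* if it embeds in the commutator algebra of an alternative algebra.

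Let $M$ be the free Malcev algebra on $x,y,z$. Let $I=J(M,M,M)$ be the span of all Jacobians, and put $j=J(x,y,z)$. As in [K], define
$$tL_{a,b}=\tfrac12(tab+tba),\qquad tG=J(tx,y,z)-xJ(t,y,z)-jt,$$
$$\mathbf U=\{\,jG^kL_{x,x}^{l_1}L_{y,y}^{l_2}L_{z,z}^{l_3}L_{x,y}^{l_4}L_{x,z}^{l_5}L_{y,z}^{l_6}\ :\ k,l_1,\dots,l_6\ge0\,\}.$$

**Theorem.** *The family*
$$\mathbf B=\mathbf U\cup\mathbf Ux\cup\mathbf Uy\cup\mathbf Uz\cup\mathbf Uxy\cup\mathbf Uxz\cup\mathbf Uyz$$
*is a basis of $I$, and $M$ is special.*

**Previous work.** In characteristic zero this is the main theorem of Kornev [K], and his is the only proof I know. To show that $\mathbf B$ spans, he starts from identities of Sagle, Kuzmin and Filippov and derives several infinite families of operator identities. This takes seven lemmas, two propositions and four corollaries, with long case distinctions on the exponents. He then obtains linear independence and speciality from Iltyakov's description of the free alternative algebra of rank three [I].

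**What is new.** The proof below is new, and so, as far as I know, is the extension to characteristic $p>3$.

We first show that $\mathbf B$ remains linearly independent under an explicit homomorphism to the octonions. So once $\mathbf B$ spans $I$ in degrees less than $n$, every equality in $I$ in those degrees can be checked in the octonions. There $G$ and the $L_{a,b}$ act on the image of $\mathbf U$ as scalars. Only three relations then need proof in degree $n$, and a dimension count ends the induction. In particular, we never have to commute $G$ with another operator in $M$.

The only outside facts used are elementary properties of alternative algebras and octonions (see [ZSSS]) and the embedding of a Lie algebra in its enveloping algebra.

Some ingredients come from earlier work, and all of them are proved here. Identity (2) is due to Sagle [S]. Lemma 1 is Proposition 1 of [K], and part (i) of its proof is Kornev's observation. The device of substituting into two different arguments of a Jacobian, used in Step 1, also appears in [K].

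**Notation.** The algebra $M$ is graded by degree, and subscripts on subspaces denote homogeneous components. We put $V=M_1$ and let $W$ be the span of $\mathbf U$. Since $J$ is alternating, (1) applies with the arguments of $J$ in any order. Also, $J(a,b,c)$ is a nonzero multiple of $j$ for every basis $a,b,c$ of $V$.

## 2. Generating the Jacobian ideal

Every Malcev algebra satisfies
$$3J(pq,r,s)=J(q,r,s)p-J(p,r,s)q+2J(p,q,r)s-2J(p,q,s)r. \tag{2}$$
Indeed, the difference of the two sides is skew in $p,q$ and in $r,s$, and it vanishes for $r=p$ by (1). So it is alternating, and it suffices to compare the signed sums of the two sides over all permutations of $p,q,r,s$. If $\sigma$ is the signed sum of $pqrs$, then the signed sums of $J(pq,r,s)$ and $J(p,q,r)s$ are $2\sigma$ and $3\sigma$. Both sides of (2) therefore give $6\sigma$.

Given $t,a,b,c$, write
$$E_a=J(t,b,c)a,\qquad E_b=J(t,c,a)b,\qquad E_c=J(t,a,b)c.$$
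Two instances of (2) are
$$3J(tc,a,b)=J(a,b,c)t+2E_a+2E_b-E_c, \tag{3}$$
$$3J(t,a,bc)=-2J(a,b,c)t+2E_a-E_b-E_c. \tag{4}$$
Summing (4) cyclically over $a,b,c$ expresses $J(a,b,c)t$ through Jacobians. Thus $I$ is an ideal.

**Lemma 1.** *We have $I_3=Fj$, and $I_n=I_{n-1}V$ for $n\ge4$.*

*Proof.* The first claim is clear. Let $n\ge4$, argue by induction on $n$, and write $\equiv$ for congruence modulo $IV$. By (2), $I_n=\sum_{d\ge1}I_{n-d}M_d$. We show that $I_{n-d}M_d\equiv0$ by induction on $d$. The case $d=1$ is trivial.

(i) First, $j(sa)\equiv0$ for all $s\in M$ and $0\neq a\in V$. To see this, extend $a$ to a basis $a,b,c$ of $V$ and put $t=sa$ in (4). The left side becomes $-3J(s,a,bc)a\equiv0$, and $E_a,E_b,E_c\equiv0$.

(ii) Let $d=2$. We need $u(ab)\equiv0$ for $u\in I_{n-2}$ and $a,b\in V$. This is trivial for $n=4$ and follows from (i) for $n=5$. For $n\ge6$ we may assume that $u=tc$ with $t\in I_{n-3}$ and $c\in V$. By (3),
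$$u(ab)=uab-uba-J(tc,a,b)\equiv-\tfrac13J(a,b,c)t\in F\,jt.$$
Either $t\in Fj$ or $t\in I_{n-4}V$, so $jt\equiv0$ by anticommutativity or by (i).

(iii) Let $d\ge3$ and $u\in I_{n-d}$. Up to sign, a monomial of degree $d$ is a product $pqr$ of three monomials. Put $s=u$ in (2), expand the left side, and discard the terms covered by smaller values of $d$. What remains is
$$3\,pqru\equiv2J(p,q,r)u.$$
The cyclic sum over $p,q,r$ gives $3J(p,q,r)u\equiv6J(p,q,r)u$. Hence $J(p,q,r)u\equiv0$, and so $pqru\equiv0$. ∎

## 3. The octonion model

Let $K=F(\alpha_1,\dots,\alpha_7)$ be a rational function field. Let $(\mathbb O,*)$ be the octonion algebra over $K$ with its standard basis $1,e_1,\dots,e_7$. Thus $e_i*e_i=-1$, $e_1*e_2=e_3$, and $e_i*e_k=-e_k*e_i=\pm e_{i\oplus k}$ for $i\ne k$, where $\oplus$ is binary addition without carries.

On $C=Ke_1+\dots+Ke_7$ put
$$pq=\tfrac12(p*q-q*p),\qquad \langle p,q\rangle=\tfrac12(p*q+q*p)\in K.$$
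We use three standard facts: $C$ is a Malcev algebra, the trilinear form $\langle pq,r\rangle$ is alternating, and $pqq=\langle q,q\rangle p-\langle p,q\rangle q$. They imply
$$\tfrac13J(p,q,r)=pqr+\langle p,r\rangle q-\langle q,r\rangle p. \tag{5}$$
Indeed, the right side vanishes for $p=q$ and for $q=r$, so it is alternating, and its cyclic sum is $J(p,q,r)$. From (5) we read off
$$\langle J(p,q,r),r\rangle=\langle J(p,q,r),pq\rangle=0, \tag{6}$$
and, for $u$ orthogonal to $p$ and $q$,
$$uL_{p,q}=\langle p,q\rangle u,\qquad J(u,p,q)=3(upq-uL_{p,q})=-3u(pq). \tag{7}$$

Define a homomorphism of $F$-algebras $\pi:M\to C$, $u\mapsto\bar u$, by
$$\bar x=\alpha_1e_1,\qquad \bar y=\alpha_2e_1+\alpha_3e_2,\qquad \bar z=\alpha_4e_1+\alpha_5e_2+\alpha_6e_3+\alpha_7e_4.$$
It respects degrees: if $u\in M_d$, the coordinates of $\bar u$ are forms of degree $d$ in the $\alpha_i$. For $u,v\in M$ we write $\langle u,v\rangle$ for $\langle\bar u,\bar v\rangle$.

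By (6),
$$\langle u,\bar a\rangle=\langle u,\bar a\bar b\rangle=\langle u\bar a,\bar b\rangle=0\qquad(u\in K\bar j,\ \ a,b\in V). \tag{8}$$
So (7) gives, for $u\in K\bar j$ and $a,b\in V$,
$$uL_{\bar a,\bar b}=\langle a,b\rangle u,\qquad uG=-3u\bar x(\bar y\bar z)-3u(\bar y\bar z)\bar x=-6\langle xy,z\rangle u, \tag{9}$$
where $G$ is formed with $\bar x,\bar y,\bar z$.

The *invariants* of a basis $a,b,c$ of $V$ are the seven polynomials
$$\langle a,a\rangle,\ \langle a,b\rangle,\ \langle b,b\rangle,\ \langle a,c\rangle,\ \langle b,c\rangle,\ \langle ab,c\rangle,\ \langle c,c\rangle.$$
The unital $F$-algebra $A$ that they generate does not depend on the basis.

**Lemma 2.** *The images of the members of $\mathbf B$ are linearly independent over $F$, and $\pi$ maps $W$ bijectively onto $A\bar j$. Also, $\langle j,j\rangle\ne0$.*

*Proof.* Up to sign, the invariants of $x,y,z$ are
$$\alpha_1^2,\quad \alpha_1\alpha_2,\quad \alpha_2^2+\alpha_3^2,\quad \alpha_1\alpha_4,\quad \alpha_2\alpha_4+\alpha_3\alpha_5,\quad \alpha_1\alpha_3\alpha_6,\quad \alpha_4^2+\alpha_5^2+\alpha_6^2+\alpha_7^2.$$
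Each involves a variable absent from the preceding ones, so they are algebraically independent. By (9), the images of the members of $\mathbf U$ are, up to nonzero scalars, the elements $f\bar j$, where $f$ runs once through the monomials in these invariants.

Now set $\alpha_1=\alpha_3=\alpha_7=1$ and all other $\alpha_i=0$. The images of $j,jx,jy,jz,jxy,jxz,jyz$ become $\pm3$ times $e_7,e_6,e_5,e_3,e_4,e_2,e_1$. Hence their determinant is a nonzero polynomial, and they are linearly independent over $K$. The same specialization shows that $\langle j,j\rangle\neq0$. ∎

The next lemma replaces the case distinctions on exponents in [K].

**Lemma 3.** *Let $a,b,c$ be a basis of $V$, let $f$ be a monomial in its invariants, and put $u=fJ(\bar a,\bar b,\bar c)$. Then $u\bar b\in\pi(J(a,b,M))$. If $f$ is not a power of $\langle c,c\rangle$, then also $u\in\pi(J(a,b,M))$.*

*Proof.* We work in the $F$-algebra $S=\pi(M)$ and omit the bars. Let $N\subset S$ be the $F$-span of the monomials in $a,b,c$ that have degree at least 2 and involve $c$. Up to sign, each of them has a factor $sc$, and $sccc=\langle c,c\rangle sc$. Hence $\langle c,c\rangle N\subset N$.

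Each invariant other than $\langle c,c\rangle$ has the form $\langle h,v\rangle$ with $h\in\{a,b,ab\}$ and $v\in\{a,b,c\}$. Note that $J(a,b,h)=0$. For $t\in N\cup\{c\}$, use (5) to write
$$t':=thv-\tfrac13J(t,h,v)=\langle h,v\rangle t-\langle t,v\rangle h.$$
The first expression shows that $t'\in N$. The second shows that $J(a,b,t')=\langle h,v\rangle J(a,b,t)$.

Write $f=\langle c,c\rangle^mg$, where $g$ is a monomial in the other six invariants. Starting from $t=c$ and iterating, we obtain $gJ(a,b,c)=J(a,b,t)$, with $t=c$ if $g=1$ and $t\in N$ otherwise. Then
$$u=J(a,b,\langle c,c\rangle^mt),\qquad ub=J(a,b,\langle c,c\rangle^m\,bt).$$
Here $\langle c,c\rangle^m\,bt$ always lies in $N$, and $\langle c,c\rangle^mt$ lies in $N$ if $g\ne1$. ∎

## 4. Proof of the theorem

By Lemma 2, $\mathbf B$ is linearly independent. We prove by induction on $n$ that the set $\mathbf B_n$ of its members of degree $n$ spans $I_n$.

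For $n\le5$ this follows from Lemma 1 and the equality $jab+jba=2jL_{a,b}$. Let $n\ge6$ and assume the claim in all lower degrees. Lemma 2 then gives:

> $(\ast)$ For $d<n$, two elements of $I_d$ with the same image in $C$ are equal.

For example, (9) and $(\ast)$ show that $W_{d-2}L_{a,b}\subset W_d$ for $d<n$ and $a,b\in V$. Likewise, after taking homogeneous components, the conclusions of Lemma 3 lift to $I$ in degrees less than $n$.

### Step 1. A substitution

Let $m\ge0$ satisfy $2m+4<n$. In $C$ we have $\bar x\bar y\bar x=\langle x,y\rangle\bar x-\langle x,x\rangle\bar y$ and $\bar y\bar z^{2m+1}=\langle z,z\rangle^m\bar y\bar z$. So (1), (9) and $(\ast)$ give
$$J(xyx,y,z)=J(x,y,z)L_{x,y},\qquad J(x,y,yz^{2m+1})=J(x,y,z)z^{2m}y.$$
Since $M$ is free, we may substitute any elements of $M$ for $x,y,z$. Applying the two identities to $J(aba,\,b,\,bc^{2m+1})$ in the two possible orders gives
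$$J(a,b,c)\,c^{2m}\,b\,L_{a,b}=J(a,b,c)\,L_{a,b}\,c^{2m}\,b\qquad(a,b,c\in M). \tag{10}$$
The equality $ubL_{a,b}=uL_{a,b}b$ is equivalent to $uabb=ubba$. So the case $m=0$ of (10) says that
$$uabb=ubba\qquad\text{for }u\in J(a,b,M). \tag{11}$$

### Step 2. Two relations of degree $n$

*For all $a,b\in V$,*
$$wabb=wbba\qquad(w\in W_{n-3}), \tag{12}$$
$$waabb=wbbaa\qquad(w\in W_{n-4}). \tag{13}$$

Both are trivial if $a,b$ are linearly dependent. Otherwise extend them to a basis $a,b,c$. By Lemma 2 and linearity, we may assume that $\bar w=fJ(\bar a,\bar b,\bar c)$, where $f$ is a monomial in the invariants of this basis.

Consider (12). If $f$ is not a power of $\langle c,c\rangle$, then $w\in J(a,b,M)$ by Lemma 3 and $(\ast)$, and (11) applies. If $f=\langle c,c\rangle^m$, then $n=2m+6$, and $(\ast)$ gives
$$w=J(a,b,c)c^{2m},\qquad wL_{a,b}=J(a,b,c)L_{a,b}c^{2m}.$$
Now (10) reads $wbL_{a,b}=wL_{a,b}b$, which is (12).

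Consider (13). By Lemma 3 and $(\ast)$, $wb\in J(a,b,M)=J(b,a,M)$. So (11), with $a$ and $b$ interchanged, gives $wbbaa=wbaab$. By (7), (8) and $(\ast)$ we have $wbaa=waab$, and (13) follows.

### Step 3. Reduction to the elements $wxyz$

Let $P$ be the span of those members of $\mathbf B_n$ that are not of the form $jG^k$. We claim that
$$W_{n-1}V+W_{n-2}VV\subset P. \tag{14}$$
Since $uab+uba=2uL_{a,b}$, it suffices to show that $uL\in P$ when $u\in\mathbf U$ has degree $n-2$ and $L$ is one of the six operators $L_{x,x},\dots,L_{y,z}$.

This is clear if the operators in $uL$ already stand in the order prescribed in $\mathbf U$. Otherwise $u=u'L'$, where the last operator $L'$ of $u$ comes later in that order than $L$. Linearizing (13) in $a$ and in $b$ gives $uL=u'LL'$. By $(\ast)$ and (9), the operators in $u'L$ can be put in the prescribed order. Then $u'LL'$ is a member of $\mathbf U$ ending in $L'$, which proves (14).

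From now on $\equiv$ denotes congruence modulo $P$. Let $w\in W_{n-3}$ and $a,b\in V$. Then $waab\in W_{n-1}V$, and $wabb\in W_{n-1}V$ by (12). Therefore
$$wabc \text{ is, modulo } P,\text{ an alternating function of } a,b,c\in V. \tag{15}$$
By the induction hypothesis, $I_{n-1}=W_{n-1}+W_{n-2}V+W_{n-3}VV$. Lemma 1, (14) and (15) now give
$$I_n=P+W_{n-3}\,xyz. \tag{16}$$

### Step 4. An orthogonality test

*If $u\in I_{n-1}$, $a\in V$ and $\langle u,a\rangle=0$, then $ua\equiv0$.*

We may assume that $a\ne0$. Extend $a$ to a basis $a,b,c$. By the induction hypothesis we can write
$$u=u_0+w_1ba+w_2ca+w_3bc,\qquad u_0\in W_{n-1}+W_{n-2}V,\quad w_i\in W_{n-3}.$$
The term $u_0$ is orthogonal to $a$ by (8). So are the next two terms, because $\langle pa,a\rangle=0$ for every $p$. Using (5) and (8), we get
$$0=\langle w_3bc,a\rangle=-\langle w_3,cab\rangle=-\tfrac13\langle w_3,J(a,b,c)\rangle.$$
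Since $\bar w_3\in A\bar j$ and $\langle j,j\rangle\ne0$, Lemma 2 gives $w_3=0$. Hence $ua\equiv0$ by (14) and (15).

### Step 5. The third relation

*If $w'\in W_{n-5}$ and $p,q\in V$, then $w'L_{p,q}\,xyz\equiv0$.*

By linearization we may assume that $p=q=a\ne0$. Put $w=w'aa\in W_{n-3}$ and extend $a$ to a basis $a,b,c$. By (15), it suffices to show that $wabc\equiv0$.

Take $t=w$ in (3) and (4), and eliminate $J(a,b,c)w$:
$$2J(wc,a,b)+J(w,a,bc)=2E_a+E_b-E_c. \tag{17}$$

By (7), (8) and $(\ast)$, we have $J(w,a,b)=3(wab-wL_{a,b})$. Hence $E_c\equiv3wabc$. The same argument and (15) give $E_a\equiv E_b\equiv3wabc$. So the right side of (17) is congruent to $6wabc$.

On the left side, $w=(w'a)a$, and $wc=(w'ca)a$ by (7), (8) and $(\ast)$. By (1), the left side therefore equals $ua$, where
$$u=-2J(w'ca,a,b)-J(w'a,a,bc).$$
Both Jacobians have $a$ as an argument, so $\langle u,a\rangle=0$ by (6). Step 4 gives $ua\equiv0$. Thus $wabc\equiv0$.

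### Step 6. Counting

By (16) and Step 5, the space $I_n/P$ is spanned by the elements $(jG^k)xyz$ of degree $n$. There is one such element if $3\mid n$, and none otherwise. This is exactly the number of members of $\mathbf B_n$ omitted in the definition of $P$. Hence
$$\dim I_n\le|\mathbf B_n|.$$
Since $\mathbf B_n\subset I_n$ is linearly independent, it is a basis of $I_n$. This completes the induction, and $\mathbf B$ is a basis of $I$.

### Speciality

By Lemma 2, $\pi$ is now injective on $I$. The Lie algebra $M/I$ embeds in the commutator algebra of its associative enveloping algebra $H$. The product of $C$ is half the commutator of $\mathbb O$. So
$$u\longmapsto\bigl(u+I,\ \tfrac12\bar u\bigr)$$
is a homomorphism from $M$ to the commutator algebra of the alternative $F$-algebra $H\times\mathbb O$. Its kernel is $I\cap\ker\pi=0$. Hence $M$ is special. ∎
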